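\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}

\title{\bfseries Loss of level-set convexity and linear speed selection\\
for reaction--diffusion equations with convex initial support}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hamel and Rossi asked for which reactions \(f\) the solutions of \(u_t=\Delta u+f(u)\) in \(\R^N\), started from indicator functions of convex sets, have convex superlevel sets. We show that this property fails, in every dimension \(N\ge2\), for all ignition reactions, all bistable reactions of positive mass, all monostable reactions with \(f'(0)=0\), and the Allen--Cahn equation. For the remaining monostable reactions, it forces the minimal front speed to satisfy
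\(c^*\le\bigl(2+(N-1+\sqrt{N-1})^{-1}\bigr)\sqrt{f'(0)}\).
Consequently, convexity can be preserved in all dimensions only if the front is pulled. This condition is not sufficient: for \(N\ge3\), convexity is also lost for certain concave Fisher--KPP reactions. Finally, for \(N\ge3\) we construct convex initial sets whose superlevel sets become disconnected at all levels in \([\delta,1-\delta]\) simultaneously. The proofs combine a Brunn--Minkowski inequality for cross-sections, Gaussian estimates ahead of the front, and a one-sided second derivative bound that resolves the transition between two exponential tails.
\end{abstract}

\section{Introduction}

\subsection{Convex initial supports and the shape of level sets}

Consider the Cauchy problem
\begin{equation}\label{eq:rd}
u_t=\Delta u+f(u),\qquad t>0,\quad x\in\R^N,\qquad u(0,\cdot)=\one_K,
\end{equation}
where \(K\) is a convex body, that is, a compact convex set with nonempty interior. We always assume that
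\begin{equation}\label{eq:f}
f\in C^{1,\alpha}([0,1])\ \text{ for some }\alpha\in(0,1],\qquad f(0)=f(1)=0.
\end{equation}
The solution with values in \([0,1]\) is denoted by \(u^K\). We say that \(f\) \emph{preserves convexity in dimension \(N\)} if \(u^K(t,\cdot)\) is quasi-concave for every convex body \(K\subset\R^N\) and every \(t>0\). In other words, all the sets \(\{u^K(t,\cdot)>\lambda\}\) are required to be convex.

The reaction is \emph{monostable} if \(f>0\) on \((0,1)\). We say that it is of \emph{threshold type} if, for some \(\theta_0\in(0,1)\),
\begin{equation}\label{eq:threshold}
f\le0\ \text{ on }[0,\theta_0],\qquad f>0\ \text{ on }(\theta_0,1),
\end{equation}
and either \(\int_0^1f>0\), or \(\int_0^1f=0\) and \(f'(0)<0\). This class contains the ignition reactions, for which \(f=0\) on \([0,\theta_0]\), and the bistable reactions of positive mass, for which \(f<0\) on \((0,\theta_0)\). It also contains the Allen--Cahn reaction \(2u(1-u)(2u-1)\).

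Aronson and Weinberger \cite{AW} described the spreading of solutions for these classical reactions. If \(f\) is monostable with \(f'(0)>0\), solutions spread at the minimal speed \(c^*\) of travelling fronts, and \(c^*\ge2\sqrt{f'(0)}\). The minimal front is called \emph{pulled} if equality holds and \emph{pushed} otherwise. Concave reactions are pulled. For \(f(u)=u(1-u)(1+\gamma u)\) with \(\gamma\ge0\), Hadeler and Rothe \cite{HaRo} showed that the front is pushed exactly when \(\gamma>2\), and that then \(c^*=\sqrt{\gamma/2}+\sqrt{2/\gamma}\).

The known positive results on convexity rest on stronger concavity properties. The heat flow preserves log-concavity, by the work of Brascamp and Lieb \cite{BL}. Lions \cite{Lions} and Korevaar \cite{Kor} treated semilinear equations in convex domains under the condition that \(q\mapsto e^{-q}f(e^q)\) is concave; see also Greco and Kawohl \cite{GK}. Under this condition the flow of \(u'=f(u)\) preserves log-concavity too, so Trotter's formula shows that \(f\) preserves convexity in every dimension. The logistic reaction \(u(1-u)\) is an example. Ishige, Salani and Takatsu \cite{IST} later characterized the generalized concavity properties that the heat flow preserves.

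In the opposite direction, Ishige and Salani \cite{IS} and Chau and Weinkove \cite{CW} found quasi-concave data that lose this property under the heat flow. Such data cannot be indicator functions of convex sets, since those are log-concave. For elliptic Dirichlet problems in convex domains, nonconvex level sets were obtained by Wang \cite{Wang}, by Hamel, Nadirashvili and Sire \cite{HNS}, and recently, for stable solutions, by Zhang \cite{Zhang}.

Hamel and Rossi \cite{HR} asked for which reactions the quasi-concavity of the heat flow of \(\one_K\) persists for \eqref{eq:rd}. Since there is no boundary and the datum is log-concave, any loss of convexity must be produced by the reaction. We are not aware of an earlier example of such a loss. We answer the question for all reactions of threshold type and for all degenerate monostable reactions. For pushed fronts we answer it in every dimension above an explicit bound.

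\subsection{Main results}

Our principal result links preservation of convexity to the speed of the front.

\begin{theorem}[Convexity and speed selection]\label{thm:main}
Assume \eqref{eq:f}, and let \(N\ge2\).

\textup{(i)} No reaction of threshold type preserves convexity in dimension \(N\).

\textup{(ii)} If a monostable reaction preserves convexity in dimension \(N\), then \(f'(0)>0\) and
\begin{equation}\label{eq:speed}
c^*\le\left(2+\frac1{N-1+\sqrt{N-1}}\right)\sqrt{f'(0)}.
\end{equation}
\end{theorem}

Letting \(N\to\infty\) gives the following consequence.

\begin{corollary}[Dimension-free preservation forces a pulled front]
If \(f\) is monostable or of threshold type and preserves convexity in every dimension, then \(f\) is monostable, \(f'(0)>0\), and \(c^*=2\sqrt{f'(0)}\).
\end{corollary}

For instance, in each dimension \(N\ge2\), the reaction \(u^m(1-u)\) with \(m\ge1\) preserves convexity if and only if \(m=1\). The Hadeler--Rothe reaction does not preserve convexity when \(\gamma>2(1+(N-1)^{-1/2})^2\). In the plane this condition reads \(\gamma>8\).

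One might expect concavity of \(f\) to be sufficient. It is not, even for
\begin{equation}\label{eq:fk}
f_k(u)=1-u-(1-u)^k,\qquad k=2,3,\dots
\end{equation}

\begin{theorem}[Concave reactions]\label{thm:concave}
There is \(k_0\) such that, for \(k\ge k_0\) and \(N\ge3\), the concave reaction \(f_k\) does not preserve convexity in dimension \(N\).
\end{theorem}

By McKean's formula \cite{McKean}, the solution for \(f_k\) is the probability that a branching Brownian motion with \(k\) offspring, started at \(x\), has a particle in \(K\) at time \(t\). For binary branching this probability is log-concave in \(x\). For large \(k\) it need not be quasi-concave.

The nonconvex sets found in the proofs of these two theorems lie at low levels. The loss can also affect the bulk of the solution.

\begin{theorem}[Splitting of a convex initial set]\label{thm:split}
Let \(N\ge3\) and \(0<\delta<1/2\). Each of the monostable, ignition and positive-mass bistable classes contains a smooth reaction with the following property. There are a convex body \(K\), a time \(T\), a hyperplane \(\Pi\), and points \(x_\pm\) on opposite sides of \(\Pi\), such that
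\[
u^K(T,x_\pm)>1-\delta,\qquad \sup_\Pi u^K(T,\cdot)<\delta.
\]
In particular, \(\{u^K(T,\cdot)>\lambda\}\) is disconnected for every \(\lambda\in[\delta,1-\delta]\).
\end{theorem}

By the stability estimate \eqref{eq:stab} below, all the counterexamples can be chosen with \(K\) smooth and uniformly convex.

These results do not characterize convexity preservation among the monostable reactions satisfying \eqref{eq:speed}. They also leave open the case of concave reactions in the plane, and the convexity of the particular set \(\{u>1/2\}\) for the Allen--Cahn equation.

\subsection{Proof strategy and organization}

We first take \(K\) long in one direction, with slowly varying cross-sections. Elongated domains also underlie the elliptic examples in \cite{Wang,HNS,Zhang}. Here they show that preservation in dimension \(N\) implies a Brunn--Minkowski inequality in all lower dimensions. In particular, the solution started from a ball must be jointly quasi-concave in the position and the radius of the ball.

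We test this inequality along rays \(x=2pt\). There we write the solution as the linear heat kernel times an amplitude, as Brunet \cite{Brunet} and Liang and Zhen \cite[Sections 6--8]{LZ} do ahead of Fisher--KPP fronts. For a reaction of threshold type, small balls have nearly Gaussian tails, whereas large balls survive for a long time. The two behaviours are incompatible with joint quasi-concavity.

For pushed fronts there is no threshold, and a finer argument is needed. The solution started from a very small ball has two tails, one emitted by the initial mass and one by the front. They depend on the radius through different powers. Barriers locate the transition between them only up to \(o(t)\). A one-sided second derivative bound and a touching argument then describe the transition on the unit scale. This reduces the problem to the log-concavity of a sum of two powers, which gives \eqref{eq:speed}.

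Section~\ref{sec:reduction} contains the reduction to cross-sections. Sections~\ref{sec:threshold} and~\ref{sec:pushed} prove Theorem~\ref{thm:main} for \(f'(0)\le0\) and \(f'(0)>0\), respectively. Theorem~\ref{thm:concave} is proved in Section~\ref{sec:concave} by a scaling limit behind the front. Section~\ref{sec:split} proves Theorem~\ref{thm:split} by interpolating between two sets that ignite for different reasons.

\section{Cross-sections and a Brunn--Minkowski inequality}\label{sec:reduction}

We begin with notation and standard facts. In any dimension \(d\), let \(G_t(x)=(4\pi t)^{-d/2}e^{-|x|^2/(4t)}\) and \(P_tg=G_t*g\). Put \(\kappa=f'(0)\), let \(L\) be the Lipschitz constant of \(f\), and fix \(C_0>0\) with
\begin{equation}\label{eq:holder}
|f(u)-\kappa u|\le C_0u^{1+\alpha}\qquad(0\le u\le1).
\end{equation}
Comparison gives
\begin{equation}\label{eq:stab}
u^K(t)\le e^{Lt}P_t\one_K,\qquad
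|u^K(t)-u^{K'}(t)|\le e^{Lt}P_t\one_{K\triangle K'}.
\end{equation}
Replacing \(f\) by \(\tilde f\) changes \(u^K(t)\) by at most \(te^{Lt}\|f-\tilde f\|_\infty\). We write \(u^a\) for the solution started from the centered ball \(B_a\). It is radial and nonincreasing in \(|x|\).

We use the following classical results \cite{AW,Uch}.
\begin{itemize}
\item[(S1)] Let \(f\) be monostable, in which case put \(\theta_0=0\), or of threshold type with \(\int_0^1f>0\). There is \(c>0\) such that, for each \(\delta\in(\theta_0,1]\) and all large \(R\), the solution with datum \(\delta\one_{B_R}\) satisfies \(\min_{|x|\le ct}u(t,x)\to1\).
\item[(S2)] Let \(f\) be monostable with \(\kappa>0\). Every nonzero solution satisfies \(\min_{|x|\le ct}u(t,x)\to1\) for \(0<c<c^*\). For \(c>c^*\) there is a decreasing front \(\phi_c(x_1-ct)\) connecting \(1\) to \(0\). Moreover, \(e^{\nu z}\phi_c(z)\) has a finite positive limit as \(z\to+\infty\), where \(\nu\) is the smaller root of \(\nu^2-c\nu+\kappa=0\).
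\end{itemize}
The degenerate cases of (S1) follow by comparison with a smaller bistable reaction. The speed there can be taken independent of \(\delta\), because the solution becomes close to \(1\) on arbitrarily large balls.

For convex bodies \(K_0,K_1\subset\R^d\), set \(K_\theta=(1-\theta)K_0+\theta K_1\). For \(\Lambda>0\), consider the convex body
\[
K^\Lambda=\{(x,y)\in\R^d\times[0,\Lambda]:x\in K_{y/\Lambda}\}.
\]

\begin{lemma}\label{lem:slice}
For \(t>0\) and \(0<\theta<1\), we have \(u^{K^\Lambda}(t,x,\theta\Lambda)\to u^{K_\theta}(t,x)\) as \(\Lambda\to\infty\), uniformly in \(x\).
\end{lemma}

\begin{proof}
Regarded as a function of \((x,y)\), \(u^{K_\theta}\) is the solution started from \(K_\theta\times\R\). By \eqref{eq:stab}, the difference is at most
\[
C_t\int_\R e^{-y^2/(4t)}\,|K_{\theta+y/\Lambda}\triangle K_\theta|\,dy,
\]
where sections with index outside \([0,1]\) are empty. This integral tends to zero by dominated convergence.
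\end{proof}

\begin{proposition}\label{prop:BM}
Suppose that \(f\) preserves convexity in dimension \(N\), and let \(1\le d\le N-1\). For all convex bodies \(K_0,K_1\subset\R^d\), points \(x_0,x_1\in\R^d\), \(t>0\) and \(0<\theta<1\),
\begin{equation}\label{eq:BM}
u^{K_\theta}\bigl(t,(1-\theta)x_0+\theta x_1\bigr)
\ge\min\{u^{K_0}(t,x_0),\,u^{K_1}(t,x_1)\}.
\end{equation}
In particular, \((a,x)\mapsto u^a(t,x)\) is quasi-concave on \((0,\infty)\times\R^d\).
\end{proposition}

\begin{proof}
First let \(d=N-1\). Apply the quasi-concavity of \(u^{K^\Lambda}(t,\cdot)\) to the collinear points \(((1-\sigma)x_0+\sigma x_1,\sigma\Lambda)\) with \(\sigma=\eps,\theta,1-\eps\). Let \(\Lambda\to\infty\) using Lemma~\ref{lem:slice}, and then \(\eps\to0\) using \eqref{eq:stab}. This gives \eqref{eq:BM}. The case \(K_0=K_1\) shows that \(f\) preserves convexity in dimension \(N-1\), so the other values of \(d\) follow by induction.
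\end{proof}

\section{Threshold and degenerate monostable reactions}\label{sec:threshold}

In this section \(d=1\). In view of Proposition~\ref{prop:BM}, the next statement proves Theorem~\ref{thm:main}(i) and the assertion \(f'(0)>0\) in Theorem~\ref{thm:main}(ii).

\begin{proposition}\label{prop:nonpos}
If \(f\) is of threshold type, or monostable with \(\kappa=0\), then for some \(t>0\) the function \((a,x)\mapsto u^a(t,x)\) is not quasi-concave on \((0,\infty)\times\R\).
\end{proposition}

\subsection{Small and large intervals}

\begin{lemma}[Gaussian tails below the threshold]\label{lem:gauss}
Assume \eqref{eq:threshold}. Let \(u\) be a solution with nonzero compactly supported datum \(u_0\), and suppose that \(u(1,\cdot)\le\theta_0\). Then
\[
\sup_x\left|\log\frac{u(t,x)}{e^{\kappa t}P_tu_0(x)}\right|=o(t)\qquad(t\to\infty).
\]
If \(\kappa<0\) and \(p=\sqrt{|\kappa|/2}\), there is \(C>1\) such that, for each \(T\ge0\) and \(z\in\R\),
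\begin{equation}\label{eq:amp}
C^{-1}e^{p^2T-pz}\le\frac{u(t-T,2pt+z)}{e^{\kappa t}G_t(2pt)}\le Ce^{p^2T-pz}
\end{equation}
for all sufficiently large \(t\). The constant \(C\) does not depend on \(T\) or \(z\).
\end{lemma}

\begin{proof}
We have \(u(t)\le P_{t-1}u(1)\to0\) uniformly. By \eqref{eq:holder} and comparison, the supremum in the statement is at most \(C_0\int_0^t\|u(t')\|_\infty^\alpha\,dt'=o(t)\). If \(\kappa<0\), it follows that \(\|u(t)\|_\infty\) decays exponentially, so this integral is bounded. Finally,
\[
\frac{P_{t-T}u_0(2pt+z)}{G_t(2pt)}\longrightarrow e^{-p^2T-pz}\int e^{py}u_0(y)\,dy .
\]
Since \(-\kappa=2p^2\), this proves \eqref{eq:amp}.
\end{proof}

In the balanced case large intervals do not invade, but they retreat more slowly than any positive speed. We check this with a phase-plane subsolution of the kind used in \cite{AW}.

\begin{lemma}\label{lem:slow}
Let \(f\) be of threshold type with \(\int_0^1f=0\). For every \(\eta>0\) there is \(z_\eta>0\) such that \(u^a(t,x)\ge\theta_0\) whenever \(|x|\le a-z_\eta-\eta t\).
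\end{lemma}

\begin{proof}
The primitive \(F(u)=\int_0^uf\) is nonpositive, and it increases strictly to \(0\) on \([\theta_0,1]\). Fix \(\theta_1\in(\theta_0,1)\), put
\[
m=\int_{\theta_0}^{\theta_1}\sqrt{2(F(\theta_1)-F(u))}\,du>0,
\]
and choose \(\theta_2\in(\theta_1,1)\) with \(F(\theta_2)+\eta m>0\). Let \(\psi\) solve
\[
\psi''-\eta\psi'+f(\psi)=0,\qquad\psi(0)=\theta_2,\quad\psi'(0)=0.
\]
While \(\psi>\theta_0\), the function \(e^{-\eta z}\psi'\) is strictly decreasing. Hence \(\psi\) decreases and reaches \(\theta_0\).

The energy \(E=\frac12(\psi')^2+F(\psi)\) satisfies \(E'=\eta(\psi')^2\), so \(E\ge F(\theta_1)\) throughout. When \(\psi\) reaches \(\theta_0\), we therefore have \(E\ge F(\theta_2)+\eta m>0\). Afterwards \((\psi')^2\ge2E\) stays bounded away from zero, so \(\psi\) vanishes at some \(z_\eta\).

Extend \(\psi\) by \(\theta_2\) for \(z<0\) and by \(0\) for \(z>z_\eta\). Then \(\psi(|x|-a+z_\eta+\eta t)\) is a subsolution as long as \(\eta t\le a-z_\eta\). It starts below \(\one_{[-a,a]}\), and comparison proves the lemma.
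\end{proof}

\subsection{Failure of joint quasi-concavity}

\begin{proof}[Proof of Proposition~\ref{prop:nonpos}]
Suppose that \((a,x)\mapsto u^a(t,x)\) is quasi-concave for every \(t\). If \(f\) is of threshold type, fix \(a_0\in(0,1/2)\) so small that \(u^{2a_0}(1,\cdot)\le\theta_0\). For \(a_1>2a_0\) we then have
\begin{equation}\label{eq:three}
u^{2a_0}(t,x+\theta z)\ge\min\{u^{a_0}(t,x),\,u^{a_1}(t,x+z)\},
\qquad\theta=\frac{a_0}{a_1-a_0}.
\end{equation}

\emph{Case 1: threshold type with \(\int_0^1f>0\).}
By (S1), choose \(a_1\) such that \(u^{a_1}(t,ct)\to1\). Taking \(x=0\) and \(z=ct\) in \eqref{eq:three} gives \(u^{2a_0}(t,\theta ct)\ge u^{a_0}(t,0)\) for large \(t\). By Lemma~\ref{lem:gauss}, the left side is \(e^{(\kappa-\theta^2c^2/4)t+o(t)}\) and the right side is \(e^{\kappa t+o(t)}\). This is impossible.

\emph{Case 2: threshold type with \(\int_0^1f=0\).}
Here \(\kappa<0\). Let \(w\) be the solution with datum \(\theta_0\one_{[-1,1]}\). Choose one constant \(C\) for which \eqref{eq:amp} holds for \(w\), \(u^{a_0}\) and \(u^{2a_0}\).

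Given \(\eta,T>0\), take \(a_1=1+z_\eta+\eta T\). Lemma~\ref{lem:slow} gives \(u^{a_1}(t)\ge w(t-T)\) for \(t\ge T\). Use \eqref{eq:three} with \(x=2pt\) and \(z=pT\), and divide by \(e^{\kappa t}G_t(2pt)\). For large \(t\), \eqref{eq:amp} yields \(Ce^{-\theta p^2T}\ge C^{-1}\). As \(T\to\infty\) we have \(\theta T\to a_0/\eta\), so \(p^2a_0\le2\eta\log C\). This fails for small \(\eta\).

\emph{Case 3: \(f\) monostable with \(\kappa=0\).}
Take \(c\) from (S1), and put \(\rho=2^{-\alpha/2}\) and \(p=c(1-\rho)/6\). Choose \(\delta\in(0,1)\) with \(f(u)\le p^2u/2\) on \([0,\delta]\), and let \(R\) be given by (S1). Define
\[
T(a)=\inf\{t>0:u^a(t,R)\ge\delta\}\in(0,\infty]\quad(a<R),\qquad T(a)=0\quad(a\ge R).
\]
For small \(a\), \eqref{eq:stab} gives \(u^a(t,R)\le Ca\) for \(t\le1\), and \(\|u^a(1)\|_\infty\le Ca\). Comparison with \(y'=C_0y^{1+\alpha}\) then shows that \(T(a)\ge c_1a^{-\alpha}\) for some \(c_1>0\).

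We claim that there are \(a_n\in(0,R)\) and \(t_n\to\infty\) with
\begin{equation}\label{eq:seq}
t_n\le T(a_n),\qquad T(2a_n)\le\rho t_n,\qquad\log a_n=o(t_n).
\end{equation}
If \(T\) takes the value \(\infty\), choose a fixed \(a\) with \(T(2a)<\infty=T(a)\). Otherwise, the bound \(T(2^{-n})\ge c_12^{\alpha n}\) forces \(T(2^{1-n})\le\rho T(2^{-n})\) for infinitely many \(n\). For these \(n\), take \(a_n=2^{-n}\) and \(t_n=T(a_n)\). This proves the claim.

At time \(T(2a_n)\) we have \(u^{2a_n}\ge\delta\one_{[-R,R]}\). Thus (S1) and \eqref{eq:seq} give \(u^{2a_n}(t_n,6pt_n)\to1\). Since \(f\ge0\), comparison with the heat equation gives \(u^{a_n/2}(t_n,0)\ge e^{o(t_n)}\). Quasi-concavity with weights \(1/3\) and \(2/3\) now implies
\[
u^{a_n}(t_n,2pt_n)\ge e^{o(t_n)}.
\]
On the other hand, \(u^{a_n}\le\delta\) for \(x\ge R\) and \(t\le t_n\). On this set \(u^{a_n}\) lies below the supersolution \(e^{-p(x-R)+3p^2t/2}\). Hence \(u^{a_n}(t_n,2pt_n)\le e^{pR-p^2t_n/2}\), a contradiction.
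\end{proof}

\section{Pushed fronts and the transition between two tails}\label{sec:pushed}

Let \(f\) be monostable with \(\kappa>0\). After rescaling time and space, we may assume \(\kappa=1\). To prove \eqref{eq:speed}, it suffices to consider
\[
c^*=\mu+\mu^{-1},\qquad\mu>1.
\]
We work in \(\R^d\) with \(d=N-1\), and write \(u_s=u^a\) for \(a=e^{s/d}\), \(s<0\). When the spatial argument is a real number \(x\), it stands for the point \(xe_1\). Set
\begin{equation}\label{eq:W}
\begin{gathered}
W_1=s+t-\frac{x^2}{4t},\qquad
W_2=-\mu(x-c^*t-\mu s)=\mu^2s+(1+\mu^2)t-\mu x,\\
\cA(t,x,s)=|B_1|(4\pi t)^{-d/2}e^{W_1},\qquad
E_q=e^{s+(1+q^2)t-qx}.
\end{gathered}
\end{equation}
The function \(\cA\) is the linear evolution of the initial mass. The function \(e^{W_2}\) is the tail of a pushed front located at \(c^*t+\mu s\). We also regard \(E_q\) and \(e^{W_2}\) as functions on \(\R^d\) depending only on the first coordinate. Both then solve \(v_t=\Delta v+v\).

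\begin{proposition}[Profile at the transition]\label{prop:twomode}
Fix \(p\in(1,\mu)\). For large \(t\) there are \(s_t\to-\infty\) and \(X_t\in\R\) such that, for all \(z,h\in\R\),
\begin{equation}\label{eq:twomode}
\liminf_{t\to\infty}\frac{u_{s_t+h}(t,X_t+z)}{\cA(t,X_t,s_t)}
\ge e^{h-pz}+\mu^{-1}e^{\mu^2h-\mu z}.
\end{equation}
For \(h=0\), the limit exists and equality holds.
\end{proposition}

To prove this, put
\[
\tau=\frac{(\mu-p)^2}{\mu^2-1},\qquad\omega=\tau+p^2-1>0,
\qquad Q_\rho=\{(x,s):|x-2pt|\le\rho t,\ |s+\tau t|\le\rho t\}.
\]
At the center of \(Q_\rho\) we have
\begin{equation}\label{eq:center}
W_1=W_2=\log E_p=-\omega t.
\end{equation}
On \(Q_\rho\), each of these quantities equals \(-\omega t+O(\rho t)\). The number \(\rho\le\min\{\tau/2,\mu-p\}\) will be small and independent of \(t\). All little-\(o\) terms in this section refer to \(t\to\infty\).

\subsection{Upper and lower barriers}

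\begin{lemma}\label{lem:barriers}
\textup{(i)} Fix \(q>0\). Uniformly for \(1\le t'\le t\) and \(s\le-\tau t/2\),
\[
u_s(t')\le e^{o(t)}\bigl(E_q+e^{W_2}\bigr)(t')\qquad\text{on }\R^d.
\]
\textup{(ii)} If \(\rho\) is small, then \(u_s(t,x)\ge e^{W_2+o(t)}\) uniformly on \(Q_\rho\).
\end{lemma}

\begin{proof}
(i) Fix \(\eps>0\) and write \(c=c^*+\eps=\nu+\nu^{-1}\), where \(\nu<1/\mu\). By \eqref{eq:stab},
\begin{equation}\label{eq:timeone}
u_s(1,x)\le Ce^{s-|x|^2/8}.
\end{equation}
By (S2), \(\phi_c(z)\) is bounded below by a positive multiple of \(\min\{1,e^{-\nu z}\}\). For \(s\) sufficiently negative, comparison from time \(1\) therefore gives \(u_s(t',x)\le\phi_c(x_1-ct'-s/\nu-C)\). Consequently \(f(u_s)\le(1+\eps)u_s\) in the moving half-space
\[
x_1\ge r(t'):=ct'+s/\nu+C_\eps .
\]
The function \(e^{\eps t'}(CE_q+e^{-(x_1-r(t'))/\nu})\) solves \(v_t=\Delta v+(1+\eps)v\). It dominates \(u_s\) on the parabolic boundary of this region, and hence inside it. Since \(1/\nu>\mu\) and \(u_s\le1\), we obtain on all of \(\R^d\)
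\[
u_s(t',x)\le e^{\eps t'}\bigl(CE_q+e^{-\mu(x_1-r(t'))}\bigr).
\]
Finally \(s/\nu\le\mu s\), so the last exponential is at most \(e^{\mu C_\eps+\mu\eps t'}e^{W_2}\). As \(\eps\) is arbitrary, (i) follows.

(ii) Fix a small \(\eps>0\). Choose \(\delta\in(0,1)\) with \(f(u)\ge(1-\eps/2)u\) on \([0,\delta]\). Choose \(R\) so that the principal Dirichlet eigenvalue of \(B_R\) is \(\eps/2\), and let \(\varphi\) be the eigenfunction with \(\varphi(0)=1\), extended by zero. For \(q>0\) and \(y\in\R\), the function
\[
me^{(1-q^2-\eps)(t'-t_0)}e^{-q(z_1+R)}\varphi(z),\qquad z=x-\bigl(y+2q(t'-t_0)\bigr)e_1,
\]
is a subsolution as long as it stays below \(\delta\). Thus, if \(u_s(t_0)\ge m\) on \(B_R(ye_1)\) and \(m\max\{1,e^{(1-q^2-\eps)h}\}\le\delta\), then
\begin{equation}\label{eq:transport}
u_s(t_0+h,y+2qh)\ge e^{-qR}\,m\,e^{(1-q^2-\eps)h}.
\end{equation}
In the rest of the proof, \(C\) and \(C'\) are independent of \(\eps\), and \(t\) is large depending on \(\eps\).

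First use \eqref{eq:transport} with \(t_0=1\), \(y=0\), \(q=1/\mu\) and \(m=c_\eps e^s\). Choose \(h\) so that \(me^{(1-q^2-\eps)h}=\delta\). Then \(h=t_1+O(\eps t)\), where
\[
t_1=\frac{|s|}{1-\mu^{-2}}.
\]
By radial monotonicity, \(u_s(1+h)\ge\delta e^{-R}\) on \(B_{2h/\mu}\). Apply (S2) to the datum \(\delta e^{-R}\one_{B_1}\), translated to touch the boundary of this ball from inside. Using radial monotonicity again, and the identity \(2t_1/\mu-c^*t_1=\mu s\), we find
\begin{equation}\label{eq:invaded}
u_s(t',x)\ge\delta\qquad\text{if }t_1+C\eps t\le t'\le t,\quad|x|\le c^*t'+\mu s-C\eps t.
\end{equation}

Now let \((x,s)\in Q_\rho\), and define \(t_2\) by \(x-2\mu(t-t_2)=c^*t_2+\mu s\). Then \(W_2=-(\mu^2-1)(t-t_2)\). At the center of \(Q_\rho\),
\[
t-t_2=\frac{\omega t}{\mu^2-1},\qquad
t_2-t_1=\frac{2\mu(\mu-p)(\mu p-1)}{(\mu^2-1)^2}\,t.
\]
Hence, for small \(\rho\), both differences are bounded below on \(Q_\rho\) by a positive multiple of \(t\). Take \(t_0=t_2-C'\eps t\) and
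\[
y=x-2\mu(t-t_0)=c^*t_0+\mu s-(\mu-\mu^{-1})C'\eps t.
\]
For \(C'\) large and then \(\eps\) small, we have \(y>0\), and \eqref{eq:invaded} gives \(u_s(t_0)\ge\delta\) on \(B_R(ye_1)\). A second use of \eqref{eq:transport}, with \(q=\mu\) and \(m=\delta\), yields \(u_s(t,x)\ge e^{W_2-O(\eps t)}\). This proves (ii).
\end{proof}

\subsection{Separation of the Gaussian part}

The barriers determine \(u_s\) only up to a factor \(e^{o(t)}\). We next isolate the Gaussian part with relative error \(o(1)\), in such a way that the remainder is a nonnegative solution of the linearized equation.

\begin{lemma}\label{lem:decomp}
There are \(\rho,\eta>0\) and a function \(\cB(t,x,s)\ge0\), smooth in \(x\), such that uniformly on \(Q_\rho\),
\begin{equation}\label{eq:decomp}
u_s(t,x)=(1+o(1))\cA+\cB,\qquad\cB\le e^{W_2+o(t)}.
\end{equation}
Unless \(\cB(t,\cdot,s)\) vanishes identically, it is positive and satisfies
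\begin{equation}\label{eq:onesided}
\partial_x^2\log\cB\ge-\frac1{2\eta t}.
\end{equation}
\end{lemma}

\begin{proof}
Decrease \(\alpha\) in \eqref{eq:holder} so that \(1+\alpha\le p^2\), and put \(q=p/(1+\alpha)\). A direct calculation then gives
\begin{equation}\label{eq:power}
E_q^{1+\alpha}\le e^{\alpha s}E_p .
\end{equation}
Write \(S_h=e^hP_h\) and \(\ell(t')=S_{t'-1}u_s(1)\). As \(s\to-\infty\) we have \(\int_0^1\|u_s(t')\|_\infty^\alpha\,dt'\to0\). By \eqref{eq:holder}, it follows that \(\ell(t)=(1+o(1))S_t\one_{B_a}\). Since \(a\to0\) and \(x/t\) is bounded, \(\ell(t,x)=(1+o(1))\cA\) on \(Q_\rho\).

Let \(\underline u\) solve \(\underline u_t=\Delta\underline u+\underline u-C_0\underline u^{1+\alpha}\) with \(\underline u(1)=u_s(1)\). Then \(0\le\underline u\le\min\{u_s,\ell\}\), and \(\ell\le CE_q\) by \eqref{eq:timeone}. Duhamel's formula and \eqref{eq:power} give
\begin{equation}\label{eq:err1}
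0\le\ell(t)-\underline u(t)\le Cte^{\alpha s}E_p.
\end{equation}

The difference \(v=u_s-\underline u\ge0\) vanishes at time \(1\) and satisfies \(|v_t-\Delta v-v|\le2C_0u_s^{1+\alpha}\). By Lemma~\ref{lem:barriers}(i), \eqref{eq:power} and \(u_s\le1\),
\begin{equation}\label{eq:source}
u_s^{1+\alpha}\le e^{o(t)}\Bigl(e^{\alpha s}E_p+\min\{e^{W_2},e^{(1+\alpha)W_2}\}\Bigr)
\quad\text{on }[1,t]\times\R^d.
\end{equation}
Choose \(\eta\in(0,1/2)\) with \(2\mu^2\eta<\alpha\omega\), and define
\[
\cB(t,x,s)=\bigl(S_{\eta t}\,v((1-\eta)t)\bigr)(xe_1).
\]
In Duhamel's formula, use the first entry of the minimum in \eqref{eq:source} on \([1,(1-\eta)t]\), and the second entry on \([(1-\eta)t,t]\). Since \(S_he^{(1+\alpha)W_2(t')}\le e^{2\mu^2h}e^{(1+\alpha)W_2(t'+h)}\), we obtain
\begin{equation}\label{eq:err2}
\begin{aligned}
\cB&\le e^{o(t)}\bigl(e^{\alpha s}E_p+e^{W_2}\bigr),\\
|v(t,x)-\cB|&\le e^{o(t)}\bigl(e^{\alpha s}E_p+e^{(1+\alpha)W_2+2\mu^2\eta t}\bigr).
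\end{aligned}
\end{equation}
By \eqref{eq:center}, the two terms in the last line are exponentially smaller than \(e^{-\omega t}\) at the center of \(Q_\rho\). For small \(\rho\), they are therefore exponentially smaller than both \(\cA\) and \(e^{W_2}\) throughout \(Q_\rho\). Now \eqref{eq:decomp} follows from \eqref{eq:err1} and \eqref{eq:err2}.

Finally, \(e^{x^2/(4\eta t)}\cB\) is the Laplace transform of a nonnegative measure, so its logarithm is convex. This is \eqref{eq:onesided}, the Euclidean case of Hamilton's matrix Harnack inequality \cite{Ham}.
\end{proof}

\subsection{The transition on the unit scale}

\begin{proof}[Proof of Proposition~\ref{prop:twomode}]
We omit the argument \(t\). The difference
\[
W_2-W_1=(\mu^2-1)s+\frac{(2\mu t-x)^2}{4t}
\]
has \(x\)-derivative at most \(-(\mu-p)/2\) on \(Q_\rho\). It vanishes at
\[
\bar x(s)=2\mu t-2\sqrt{(\mu^2-1)|s|t},\qquad\text{where}\quad
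\bar x(-\tau t)=2pt,\quad\bar x'(-\tau t)=\frac{\mu^2-1}{\mu-p}.
\]
Choose \(\rho'\in(0,\rho]\) such that \(|\bar x(s)-2pt|\le\rho t/2\) on \(I=\{s:|s+\tau t|\le\rho't\}\).

For \(s\in I\), let \(X(s)\) be the largest \(x\) with \((x,s)\in Q_\rho\) and \(\cB\ge\cA/\mu\). By \eqref{eq:decomp}, this inequality fails to the right of \(\bar x(s)+o(t)\). By Lemma~\ref{lem:barriers}(ii) and \eqref{eq:decomp}, it holds to the left of \(\bar x(s)-o(t)\). Hence \(X(s)\) is well defined, \(X(s)=\bar x(s)+o(t)\), and \(\cB=\cA/\mu\) at \(X(s)\).

Put \(\Phi=\log\cB-W_2\). We can choose \(\eps=\eps(t)\to0\), with \(\eps t\to\infty\), such that for all \(s\in I\),
\begin{equation}\label{eq:epsbounds}
|X(s)-\bar x(s)|\le\eps t,\qquad\Phi(X(s),s)\ge-\eps t,\qquad\Phi\le\eps t\ \text{ on }Q_\rho.
\end{equation}

We first determine the slope of \(\log\cB\) near \(X(s)\). Suppose that \(|x-X(s)|\le4\eps t\) and \(\Phi(x,s)\ge-2\eps t\). For \(k=\pm\sqrt\eps\,t\), \eqref{eq:onesided} and \eqref{eq:epsbounds} give
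\[
\eps t\ge\Phi(x+k,s)\ge-2\eps t+k\,\Phi_x(x,s)-\frac{k^2}{4\eta t}.
\]
Thus \(|\Phi_x(x,s)|\le C\sqrt\eps\). With this slope, \(\Phi\) changes by less than \(\eps t\) over a distance \(4\eps t\). Starting from \(X(s)\), a continuity argument shows that the condition \(\Phi\ge-2\eps t\) is never violated in this range. Therefore, uniformly for \(s\in I\),
\begin{equation}\label{eq:slope}
\partial_x\log\cB=-\mu+o(1)\qquad\text{if }|x-X(s)|\le4\eps t.
\end{equation}

We have no regularity of \(X\) in \(s\), so we select a point at which its graph is almost touched from below. Choose \(s_t\in I\) at which
\[
X(s)-\bar x(s)+\sqrt\eps\,|s+\tau t|
\]
is within \(1/t\) of its infimum over \(I\), and put \(X_t=X(s_t)\). By \eqref{eq:epsbounds}, \(|s_t+\tau t|\le3\sqrt\eps\,t\), and hence \(X_t=2pt+o(t)\). For fixed \(h\) and large \(t\) we have \(s_t+h\in I\). Almost minimality and \eqref{eq:epsbounds} then give
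\begin{equation}\label{eq:touch}
\frac{\mu^2-1}{\mu-p}\,h-o(1)\le X(s_t+h)-X_t\le3\eps t.
\end{equation}
In particular, for fixed \(z\), \eqref{eq:slope} applies between \(X_t+z\) and \(X(s_t+h)\). On this interval \(\partial_x\log\cA=-p+o(1)\). Integration yields
\[
\log\frac{\mu\cB}{\cA}(X_t+z,s_t+h)=(\mu-p+o(1))\bigl(X(s_t+h)-X_t-z\bigr).
\]
By \eqref{eq:touch}, the lower limit of the right side is at least \((\mu^2-1)h-(\mu-p)z\). When \(h=0\), the right side converges to this value. Since
\[
\frac{\cA(X_t+z,s_t+h)}{\cA(X_t,s_t)}\longrightarrow e^{h-pz},
\]
the proposition follows from \eqref{eq:decomp}.
\end{proof}

We can now derive the bound on the speed.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Propositions~\ref{prop:BM} and~\ref{prop:nonpos}, only \eqref{eq:speed} remains. Assume that \(f\) preserves convexity in dimension \(N\), and define
\[
U_p(z,b)=b^de^{-pz}+\mu^{-1}b^{d\mu^2}e^{-\mu z}.
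\]
Let \(b_\pm=1\pm\zeta\) with \(0<\zeta<1\), and let \(z_\pm\in\R\). Apply Proposition~\ref{prop:BM} to the balls of radii \(b_\pm e^{s_t/d}\) and the points \(X_t+z_\pm\). Proposition~\ref{prop:twomode}, with \(h=d\log b_\pm\) and with \(h=0\), gives
\[
U_p\left(\frac{z_++z_-}2,1\right)\ge\min\{U_p(z_+,b_+),\,U_p(z_-,b_-)\}.
\]
This holds for every \(p\in(1,\mu)\), and hence also for \(p=\mu\). Now \(U_\mu(z,b)=e^{-\mu z}H(b)\), where \(H(b)=b^d+\mu^{-1}b^{d\mu^2}\). The choice \(z_\pm=\mu^{-1}\log H(b_\pm)\) gives \(H(1)^2\ge H(1+\zeta)H(1-\zeta)\). Letting \(\zeta\to0\), we obtain
\[
0\ge(\log H)''(1)=d\mu\bigl(d(\mu-1)^2-1\bigr).
\]
Thus \(\mu\le1+d^{-1/2}\), and \(c^*=\mu+\mu^{-1}\le2+(d+\sqrt d)^{-1}\). Undoing the normalization \(\kappa=1\) proves \eqref{eq:speed}.
\end{proof}

\section{Concave reactions}\label{sec:concave}

For the reactions \eqref{eq:fk}, we find the loss of convexity behind the leading edge. We work in \(\R^2\) and put \(t=\sqrt k\). If \(u\) solves the equation with reaction \(f_k\), then \(w(\tau,y)=k\,u(\tau/k,y/\sqrt k)\) solves
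\begin{equation}\label{eq:w}
w_\tau=\Delta w+h_k(w),\qquad h_k(w)=1-\frac wk-\Bigl(1-\frac wk\Bigr)^k.
\end{equation}
Note that \(0\le h_k(w)\le\min\{w,1\}\) on \([0,k]\). For fixed \(a>0\), take
\[
w(0)=w_0=k\one_{B_r},\qquad r=\pi^{-1/2}a\,t^{-1/4}.
\]
The radius is proportional to \(a\) and tends to zero, while \(\int w_0=a^2t^{3/2}\).

\begin{proposition}[Scaling limit behind the leading edge]\label{prop:limit}
For \(a>0\) and \(\xi\in\R^2\), as \(k\to\infty\),
\[
\frac{w(t,\sqrt t\,\xi)-t}{\sqrt t}\longrightarrow
V(a,\xi):=a^2G_1(\xi)-\frac12\int_{\R^2}G_1(\xi-\zeta)|\zeta|\,d\zeta.
\]
\end{proposition}

\begin{proof}
We first estimate \(w\) on both sides of the cone \(|y|=2\tau\). The bounds on \(h_k\) give
\begin{equation}\label{eq:wupper}
w(\tau)\le P_\tau w_0+\tau,\qquad
w(\tau,y)\le e^\tau P_\tau w_0(y)\le Ct^{3/2}e^{2\tau-|y|},
\end{equation}
where the last inequality holds for \(\tau\ge1\). We claim that, for each \(c\in(0,2)\), there are \(\delta,\tau_0>0\) such that for large \(k\),
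\begin{equation}\label{eq:wlower}
w(\tau,y)\ge\delta\tau\qquad(\tau_0\le\tau\le t,\ |y|\le c\tau).
\end{equation}

Fix \(c'\in(c,2)\). For large \(k\) we have \(w(1)\ge P_1w_0\ge\one_{B_1}\). Moreover, \(h_k(w)\ge(1-1/k)w(1-w)\) on \([0,1]\). Comparison with a fixed logistic equation and (S2) give \(w(\tau,y)\ge1/2\) for \(|y|\le c'\tau\) and \(\tau\ge\tau_1\), where \(\tau_1\ge1\) is independent of \(k\). For \(1\le\tau\le t\), \eqref{eq:wupper} gives \(w/k=O(t^{-1/2})\). Hence, in the same cone and up to time \(t\),
\[
h_k(w)\ge1-e^{-1/2}-o(1)\ge\tfrac13 .
\]
If \(\tau\) is large, \(|y|\le c\tau\) and \(\frac{c+c'}{2c'}\tau\le\tau'<\tau\), then \(P_{\tau-\tau'}\one_{B_{c'\tau'}}(y)\ge1/2\). Integrating over these \(\tau'\) in Duhamel's formula proves \eqref{eq:wlower}.

Put \(J=(1-w/k)^k\), so that \(1-w\le J\le e^{-w}\). Duhamel's formula for \eqref{eq:w} reads
\[
w(t)-t=P_tw_0-\frac1k\int_0^tP_{t-\tau}w(\tau)\,d\tau-\int_0^tP_{t-\tau}J(\tau)\,d\tau.
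\]
Evaluate it at \(\sqrt t\,\xi\). The first term is \(\sqrt t\,(a^2G_1(\xi)+o(1))\). By \eqref{eq:wupper}, the second is at most \((tP_tw_0+t^2)/k=O(1)\) in absolute value. The last integral, divided by \(\sqrt t\), equals
\begin{equation}\label{eq:Jint}
\int_0^{\sqrt t}\!\!\int_{\R^2}G_{1-\sigma/\sqrt t}(\xi-\zeta)\,J(\sigma\sqrt t,\zeta\sqrt t)\,d\zeta\,d\sigma.
\end{equation}
By \eqref{eq:wupper} and \eqref{eq:wlower}, the factor \(J\) tends to \(1\) when \(|\zeta|>2\sigma\), and to \(0\) when \(|\zeta|<2\sigma\). The inner integral is always at most \(1\). For \(\sigma\ge1+|\xi|\), \eqref{eq:wlower} with \(c=1\) bounds it by \(e^{-\delta\sigma}+e^{-(\sigma-|\xi|)^2/4}\). By dominated convergence, \eqref{eq:Jint} tends to
\[
\int_0^\infty\!\!\int_{|\zeta|>2\sigma}G_1(\xi-\zeta)\,d\zeta\,d\sigma
=\frac12\int_{\R^2}G_1(\xi-\zeta)|\zeta|\,d\zeta.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:concave}]
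Suppose that, for infinitely many \(k\), the reaction \(f_k\) preserves convexity in some dimension \(N\ge3\). By Proposition~\ref{prop:BM} with \(d=2\) and Proposition~\ref{prop:limit}, \(V\) is a pointwise limit of quasi-concave functions of \((a,\xi)\). It is therefore quasi-concave.

The function \(\xi\mapsto\int G_1(\xi-\zeta)|\zeta|\,d\zeta\) is smooth, radial and strictly convex. Hence \(\partial_rV(a,re_1)<0\) for \(r>0\) and \(a\ge0\). By the implicit function theorem, for small \(a\) and \(r>0\),
\[
V(a,re_1)\ge V(0,e_1)\quad\Longleftrightarrow\quad r\le R(a^2),
\]
where \(R\) is smooth, \(R(0)=1\) and \(R'(0)>0\). The function \(a\mapsto R(a^2)\) is strictly convex near \(0\), so its subgraph is not convex. This contradicts the quasi-concavity of \(V\).
\end{proof}

\section{Splitting of a convex initial set}\label{sec:split}

We start from the ignition reaction
\[
f_0(u)=\bigl(u-\tfrac12\bigr)_+^2(1-u).
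\]
On \([0,2/3]\) it is convex and satisfies \(uf_0'(u)\ge3f_0(u)\). Theorem~\ref{thm:split} will follow from a strong failure of \eqref{eq:BM} in the plane.

\begin{proposition}\label{prop:rect}
Let \(0<\delta<1/2\). There are rectangles \(K_0,K_1\subset\R^2\) and numbers \(\theta\in(0,1)\), \(\eps>0\), \(T>0\) such that, for the reaction \(f_0(u)+\eps u(1-u)\),
\[
u^{K_0}(T,0)>1-\delta,\qquad u^{K_1}(T,0)>1-\delta,\qquad\|u^{K_\theta}(T)\|_\infty<\delta.
\]
\end{proposition}

The rectangle \(K_1\) will be just wide enough to ignite directly. The rectangle \(K_0\) will be narrower but very long, so that its mass triggers the slow logistic growth. The intermediate rectangle will be too narrow for the first mechanism and too light to keep up with the second.

\subsection{The residual mass near the ignition threshold}

Consider the reaction \(f_0\) on the line. By Zlato\v s \cite[Theorem 1]{Zl}, there is \(a^*\) with the following properties as \(t\to\infty\). If \(a<a^*\), then \(u^a\to0\) uniformly. If \(a=a^*\), then \(u^a\to1/2\) locally uniformly. If \(a>a^*\), then \(u^a\to1\) locally uniformly. Small intervals are extinguished, so \(a^*>0\). For \(a<a^*\), the mass \(\int u^a(t,x)\,dx\) is eventually constant. We denote its final value by \(m(a)\).

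\begin{lemma}\label{lem:mass}
For \(a^*/2\le a<a^*\), we have \(m(a)\le C(a^*-a)^{-1/2}\).
\end{lemma}

\begin{proof}
Fix \(t_1>0\) such that \(u^{a^*}\le2/3\) for \(t\ge t_1\). Let \(a^*/2\le a<a'<a^*\), and write \(u=u^a\) and \(v=u^{a'}-u^a\). Since
\[
G_t(x-y)+G_t(x+y)=2G_t(x)e^{-y^2/(4t)}\cosh\frac{xy}{2t}
\]
and the last factor is nondecreasing in \(y\ge0\), we have
\[
v(t_1)\ge e^{-Lt_1}P_{t_1}\one_{\{a<|y|<a'\}}\ge c(a'-a)\,u(t_1).
\]
Here and below, \(c>0\) is independent of \(a\) and \(a'\).

For \(t\ge t_1\), convexity of \(f_0\) gives \(v_t-v_{xx}\ge f_0'(u)v\). Put \(\ell(t)=P_{t-t_1}u(t_1)\) and \(Z=u^3/\ell^2\). The function \(Z\) is bounded on finite time intervals, because \(u\le e^{L(t-t_1)}\ell\). As \((u,\ell)\mapsto u^3/\ell^2\) is convex,
\[
Z_t-Z_{xx}\le3\frac{f_0(u)}uZ\le f_0'(u)Z.
\]
Comparison yields \(v\ge c(a'-a)Z\). By H\"older's inequality, \(\int Z\ge(\int u)^3/(\int\ell)^2\), and \(\int\ell\) is bounded independently of \(a\) and \(t\). Letting \(t\to\infty\), we obtain
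\[
m(a')-m(a)\ge c(a'-a)\,m(a)^3.
\]
Thus \(m^{-2}\) is positive and nonincreasing, with derivative at most \(-2c\) almost everywhere. Integration over \((a,a^*)\) gives \(m(a)^{-2}\ge2c(a^*-a)\).
\end{proof}

\subsection{Two mechanisms of ignition}

\begin{proof}[Proof of Proposition~\ref{prop:rect}]
For small \(\sigma>0\), define \(\theta\) by
\[
a^*-\sigma=(1-\theta)\frac{a^*}2+\theta(a^*+\sigma).
\]
Then \(1-\theta\le4\sigma/a^*\). By Lemma~\ref{lem:mass}, we can fix \(\sigma\) so that
\begin{equation}\label{eq:light}
(1-\theta)\,m(a^*-\sigma)<\tfrac12\delta^2a^*.
\end{equation}
Set
\[
K_0=[-a^*/2,a^*/2]\times[-b_0,b_0],\qquad
K_1=[-a^*-\sigma,a^*+\sigma]\times[-b_1,b_1],
\]
and let \(M=|K_0|=2a^*b_0\).

We choose \(b_1\) and then \(b_0\), using the reaction \(f_0\). The one-dimensional solution \(u^{a^*+\sigma}\) tends to \(1\) locally uniformly. By \eqref{eq:stab} and (S1), we can therefore fix \(b_1\) so large that \(u^{K_1}(t,0)\to1\).

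Next fix \(t_2\) with \(\|u^{a^*-\sigma}(t_2)\|_\infty<1/4\), and put \(b_\theta=(1-\theta)b_0+\theta b_1\). We have \(u^{K_\theta}(t_2,x)\le u^{a^*-\sigma}(t_2,x_1)\). Using this for \(|x_2|\le b_\theta\), and \eqref{eq:stab} for \(|x_2|>b_\theta\), gives
\[
\int u^{K_\theta}(t_2)\le2b_\theta\,m(a^*-\sigma)+C,
\]
with \(C\) independent of \(b_0\). By \eqref{eq:light}, we can fix \(b_0\) so large that
\begin{equation}\label{eq:middle}
\|u^{K_\theta}(t_2)\|_\infty<\tfrac14,\qquad\int u^{K_\theta}(t_2)<\tfrac12\delta^2M.
\end{equation}

From now on the reaction is \(f_0(u)+\eps u(1-u)\). By continuous dependence and dominated convergence, \eqref{eq:middle} remains true for small \(\eps\). Define \(T>1/\eps\) by
\[
\frac{Me^{\eps T}}{4\pi T}=\frac1\delta.
\]
Then \(\eps T\to\infty\) as \(\eps\to0\). Comparison with the reaction \(f_0\) shows that \(u^{K_1}(T,0)\to1\).

For \(K_\theta\), let \(\bar u(\tau)=e^{\eps\tau}P_\tau u^{K_\theta}(t_2)\). By \eqref{eq:middle},
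\[
\|\bar u(\tau)\|_\infty\le e^{\eps\tau}\min\left\{\frac14,\frac{\delta^2M}{8\pi\tau}\right\}.
\]
This is less than \(1/2\) for \(\tau\le1/(2\eps)\). Since \(e^{\eps\tau}/\tau\) is convex, it is at most \(\delta/2\) for \(1/(2\eps)\le\tau\le T\), provided \(\eps\) is small. Hence \(f_0(\bar u)=0\), and \(\bar u\) is a supersolution up to time \(T\). It follows that \(\|u^{K_\theta}(T)\|_\infty\le\delta/2\).

For \(K_0\), put
\[
\ell(t)=e^{\eps t}P_t\one_{K_0},\qquad
\underline u(t)=\frac{\ell(t)}{1+\eps\int_0^t\|\ell(t')\|_\infty\,dt'}.
\]
Then \(\underline u_t-\Delta\underline u=\eps\underline u(1-\|\underline u\|_\infty)\). Thus \(\underline u\) is a subsolution of the logistic equation, and \(\underline u\le u^{K_0}\). As \(\eps\to0\), we have \(\ell(T,0)\to1/\delta\). Splitting the time integral at \(1/\eps\), we also find
\[
\eps\int_0^T\|\ell(t)\|_\infty\,dt
\le O\bigl(\eps\log(1/\eps)\bigr)+\frac{M\eps}{4\pi}\int_1^{\eps T}\frac{e^r}r\,dr
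=\frac1\delta+o(1).
\]
Therefore \(\liminf_{\eps\to0}u^{K_0}(T,0)\ge1/(1+\delta)>1-\delta\). Every sufficiently small \(\eps\) has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:split}]
Take the objects given by Proposition~\ref{prop:rect}. By \eqref{eq:stab}, there are \(0<\theta_-<\theta<\theta_+<1\) with \(u^{K_{\theta_\pm}}(T,0)>1-\delta\). For large \(\Lambda\), Lemma~\ref{lem:slice} gives the conclusion in \(\R^3\), with
\[
K=K^\Lambda,\qquad\Pi=\R^2\times\{\theta\Lambda\},\qquad x_\pm=(0,0,\theta_\pm\Lambda).
\]
For \(N>3\), take the product of this body with a large centered cube in \(\R^{N-3}\). The upper bound on the hyperplane persists by comparison, and the two lower bounds persist by \eqref{eq:stab}.

These strict inequalities are stable under uniformly small changes of the reaction. Finally, \(f_0(u)+\eps u(1-u)\) is a uniform limit of smooth monostable reactions. After a modification near \(u=0\), it is also a uniform limit of smooth ignition reactions, and of smooth bistable reactions of positive mass. This proves the theorem in all three classes.
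\end{proof}

\end{document}
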